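\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Assump}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\KR}{K_{\mathcal R}^{(n)}}
\newcommand{\KCA}{\mathcal K_{CA}}
\newcommand{\Cin}{\mathscr C_{in}}
\newcommand{\Cout}{\mathscr C_{out}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{A Short Proof of Convergence to the Cusp-Airy Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duse, Johansson and Metcalfe proved that uniformly random interlacing patterns
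with a fixed top row converge to the Cusp-Airy process near a cuspidal turning
point. We give a short, self-contained proof of their theorem. One explicit
contour, the Szeg\H{o} curve, serves both integration variables and every top
row. Along it, an exact identity controls each linear factor of the integrand
separately at finite $n$. This replaces the construction of steepest descent
paths and the localization estimates of the original proof.
\end{abstract}

\tableofcontents

\section{Introduction and Results}

\subsection{The Cusp-Airy Kernel}

This paper concerns random lozenge tilings near a cusp of the arctic curve
inside which two different frozen phases meet. The lozenges of the third type
then lie on a discrete family of lines parallel to the axis of the cusp, and
they fluctuate along these lines on the scale $n^{1/3}$. Their limit is the
determinantal process with the following kernel.

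\begin{Def}
Let $\mathscr L_R$ consist of the rays $3+te^{\pm\pi i/3}$, $t\ge0$, and
$\mathscr L_L$ of the rays $-3+te^{\pm2\pi i/3}$, $t\ge0$, both contours being
oriented upwards. Let $\Cin$ be the circle $|w|=1$, clockwise, and $\Cout$ the
circle $|z|=2$, counterclockwise. The \emph{Cusp-Airy kernel} on $\R\times\Z$ is
\begin{multline}\label{CA}
\KCA((\xi,r),(\tau,s))=-1_{\tau\ge\xi}1_{s>r}\frac{(\tau-\xi)^{s-r-1}}{(s-r-1)!}\\
+\frac1{(2\pi i)^2}\int_{\mathscr L_L+\Cout}dz\int_{\mathscr L_R+\Cin}dw\,
\frac{1}{w-z}\,\frac{w^re^{w^3/3-\xi w}}{z^se^{z^3/3-\tau z}}.
\end{multline}
\end{Def}

Such cusps were first discussed by Okounkov and Reshetikhin \cite{OR}. The
kernel \eqref{CA} and the limit theorem proved below are due to Duse, Johansson
and Metcalfe \cite{DJM}. Adler and van Moerbeke \cite{AvM} have recently found a
different limit along lines transversal to the cusp.

The proof in \cite{DJM} is the only one we know of. It starts from a double
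contour integral, which is rearranged by two chains of contour deformations. The
existence of global steepest descent paths for the limiting action is obtained
from a study of its level lines and from the root count of \cite{DM1}. The
estimates are then transferred to finite $n$ and localized with the help of
three discs. For the related analysis at regular edge points, see
\cite{Pet,DM2}.

Our proof does not use the limiting action away from the critical point. In the
coordinate $1/w$, centred at that point, a single real number separates the
zeros of the integrand from its poles. A dilate of the curve
$|(1-\zeta)e^{\zeta}|=1$ is adapted to exactly this separation: along it, all the
factors $|(1-w/t)e^{w/t}|^{\pm1}$ coming from these zeros and poles are monotone
in the same direction. This is the identity \eqref{key} below, and the whole
global estimate follows from it.

The curve, in the variable $1-\zeta$, is that of Szeg\H{o} \cite{Sz}; we have not
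seen it used for this purpose. The sign pattern of the zeros and poles also
underlies the root count in \cite{DM1}. Explicit contours controlled through a
logarithmic derivative appear, for a different model, in \cite{DNV}. The
cancellation of factors in section \ref{sec:cancel} and the final use of
Hadamard's inequality are as in \cite{DJM}. Beyond classical analysis and the
bijection between patterns and tilings, the only result we quote is the
Kasteleyn--Kenyon formula for dimer probabilities.

\subsection{Interlacing Model}

Fix integers $\beta_1>\dots>\beta_n$, depending on $n$. Choose uniformly at
random an integer array $(u^{(y)}_i)_{1\le i\le y\le n}$ subject to
\[
u^{(n)}_i=\beta_i,\qquad u^{(y)}_i\ge u^{(y-1)}_i>u^{(y)}_{i+1}.
\]
Such arrays encode lozenge tilings, the yellow lozenges sitting at the sites
$(u^{(y)}_i,y)$. A site $(x,y)\in\Z\times\{1,\dots,n\}$ carries a \emph{red}
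lozenge, or particle, if $u^{(y)}_i<x<u^{(y-1)}_{i-1}$ for some $1\le i\le y$,
where $u_0^{(y-1)}=+\infty$.

Put $P(z)=\prod_i(z-\beta_i)$. For two sites $(x_1,y_1)$ and $(x_2,y_2)$, put
\begin{equation}\label{F}
F_1(z)=\frac{P(z)}{\prod_{k=x_1+y_1-n}^{x_1}(z-k)},\qquad
F_2(z)=\frac{P(z)}{\prod_{k=x_2+y_2-n}^{x_2-1}(z-k)}.
\end{equation}
We write $[F]_+$ for the polynomial part of a rational function $F$.

\begin{Prop}\label{prop:kernel}
The red particles are determinantal, with kernel
\begin{equation}\label{Red}
\KR((x_1,y_1),(x_2,y_2))=\sum_{i=1}^n\big(1_{\beta_i<x_2}-1_{x_1<x_2}\big)
\Res_{z=\beta_i}\frac{[F_1]_+(z)}{F_2(z)}.
\end{equation}
\end{Prop}

Since $[F_1]_+(z)=\frac1{2\pi i}\oint\frac{F_1(w)}{w-z}\,dw$ over a large
circle, \eqref{Red} is the double integral of \cite[Proposition 1.1]{DJM}, with
the same normalization. A direct proof is given in section \ref{sec:kernel}.

\subsection{Conditions for Cusps}

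Let $\lambda$ denote Lebesgue measure.

\begin{Assump}\label{A1}
The measures $\frac1n\sum_i\delta_{\beta_i/n}$ converge weakly to a compactly
supported probability measure $\mu\le\lambda$, which is not the restriction of
$\lambda$ to an interval.
\end{Assump}

\begin{Assump}\label{A2}
The density of $\mu$ is $0$ on an interval with right endpoint $t_c$ and $1$ on
an interval with left endpoint $t_c$. There is $\chi_c>t_c$ such that, with
\[
\nu=\mu-\lambda|_{[t_c,\chi_c]},\qquad f'(w)=\int\frac{d\nu(t)}{w-t},
\]
we have $f'(t_c)=f''(t_c)=0$.
\end{Assump}

Note that $\nu$ vanishes near $t_c$, so $f'$ is analytic there. The cusp is the
point $(\chi_c,\eta_c)$, where $\eta_c=1+t_c-\chi_c$. Set
$T=\lfloor nt_c\rfloor$ and $X=\lfloor n\chi_c\rfloor$.

\begin{Assump}\label{A3}
There is $\delta>0$ such that, for large $n$, an integer $k$ with
$|k-nt_c|\le\delta n$ belongs to the top row if and only if $k\ge T$.
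\end{Assump}

\begin{Assump}\label{A4}
We have $n^{2/3}(f_n'-f')\to0$ uniformly in a complex neighbourhood of $t_c$,
where
\[
f_n'(w)=\sum_{i=1}^n\frac1{nw-\beta_i}-\sum_{k=T}^{X}\frac1{nw-k}.
\]
\end{Assump}

These conditions are implied by Assumptions 1--4 of \cite{DJM}. There the cusp is
specified through a parametrization of the arctic curve, of which we retain only
the relations $\chi_c>t_c$ and $\chi_c+\eta_c-1=t_c$.

\begin{Lem}\label{lem:third}
We have $0<\eta_c<1$ and $f'''(t_c)>0$.
\end{Lem}

\begin{proof}
Let $v(t)=(\chi_c-t_c)/(t-t_c)$. On $(t_c,\chi_c)$ we have $1-v<0$ and
$\nu\le0$, while off $[t_c,\chi_c]$ we have $1-v>0$ and $\nu\ge0$. Since
$\nu\neq0$, the measure $(1-v)\nu$ is positive and nonzero. Assumption \ref{A2}
says that $\int v\,d\nu=\int v^2d\nu=0$. Hence
\[
\eta_c=\nu(\R)=\int(1-v)\,d\nu>0,\qquad
f'''(t_c)=\frac{2}{(\chi_c-t_c)^3}\int v^2(1-v)\,d\nu>0 .
\]
Finally, $\eta_c<1$ because $\chi_c>t_c$.
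\end{proof}

\subsection{Rescaled Variables}

Let $d_0=(2/f'''(t_c))^{1/3}$ and $c_0=2(\chi_c-t_c)/d_0$. The two scales of the
problem are
\[
\omega=d_0n^{2/3},\qquad
\kappa=\frac{c_0}2n^{1/3}=\frac{n(\chi_c-t_c)}{\omega}.
\]

\begin{Def}
The \emph{rescaled coordinates} $(\xi,r)\in\R\times\Z$ of a site $(x,y)$ are
given by
\begin{equation}\label{coord}
x+y=n+T+r,\qquad x=X+\frac r2-\kappa\xi .
\end{equation}
\end{Def}

On each line $r$ the sites have spacing $1/\kappa$. For bounded $(\xi,r)$ we have
$y/n\to\eta_c$, so $1\le y\le n$ for large $n$. We use the convention
$\prod_{k=j}^{l}c_k=\prod_{k=l+1}^{j-1}c_k^{-1}$ for $l<j-1$, and define
\[
p_n(x,y)=\omega^{r}\prod_{k=X+1}^{x}(nt_c-k)^{-1}.
\]
Both the coordinates and this conjugating factor are those of \cite{DJM}.

\subsection{Main Theorem}

The result to be proved is \cite[Theorem 1.1]{DJM}.

\begin{Thm}\label{thm}
Suppose that Assumptions \ref{A1}--\ref{A4} hold.

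\emph{(i)} Fix $r,s\in\Z$ and $L>0$. Then, as $n\to\infty$,
\begin{equation}\label{main}
\frac{c_0}2n^{1/3}\,\frac{p_n(x_2,y_2)}{p_n(x_1,y_1)}\,
\KR((x_1,y_1),(x_2,y_2))-\KCA((\xi,r),(\tau,s))\to0,
\end{equation}
uniformly over all sites $(x_1,y_1)$, $(x_2,y_2)$ with rescaled coordinates
$(\xi,r)$, $(\tau,s)$ such that $|\xi|,|\tau|\le L$.

\emph{(ii)} Let $I\subset\Z$ be finite and let $\phi:\R\times I\to[0,1]$ be
measurable with compact support. Let $\xi^r_j$ be the rescaled positions of the
red particles on line $r$. If $\phi$ is continuous almost everywhere, then
\begin{equation}\label{weak}
\lim_{n\to\infty}\mathbb E\Big[\prod_{r\in I}\prod_j
\big(1-\phi(\xi_j^r,r)\big)\Big]=\det(I-\phi\KCA),
\end{equation}
the right side being the Fredholm series on $\R\times I$. The same holds for
every measurable $\phi$ as above if the $\xi^r_j$ are given independent uniform
displacements in $[-\frac1{2\kappa},\frac1{2\kappa}]$.
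\end{Thm}

\begin{rem}
The wording differs from \cite{DJM} in two places, both of necessity.

First, the limit in \cite{DJM} is taken along sites with $\xi_n\to\xi$ and
$\tau_n\to\tau$. This form follows from (i) wherever $\KCA$ is continuous, that
is, unless $s=r+1$ and $\xi=\tau$. At that jump, (i) shows that the limit depends
on the sign of $\tau_n-\xi_n$.

Second, \eqref{weak} is stated there for all measurable $\phi$, which cannot hold
literally for undisplaced lattice particles. Take $I=\{0\}$, and let $\phi$ be
the indicator of the countable set of points of $[0,1]$ that are sites for some
$n$. The right side is then $1$. The left side is the same as for $1_{[0,1]}$,
and is therefore the probability that the Airy point process avoids $[0,1]$.
\end{rem}

\subsection{Outline of the Paper}

In section \ref{sec:cancel} we rescale the kernel, and in section
\ref{sec:contours} we write it as an integral over the Szeg\H{o} curve. Section
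\ref{sec:estimates} contains one local and one global estimate, from which the
theorem is deduced in section \ref{sec:limit}. Section \ref{sec:kernel} proves
Proposition \ref{prop:kernel} and is independent of the rest.

\section{Proof of Main Result}

Fix $r,s,L$ and let $n$ be large. All constants and error terms are uniform in
$|\xi|,|\tau|\le L$.

\subsection{Discrete Cancellation and Rescaling}\label{sec:cancel}

For $k\in\Z$ write $\hat k=(k-nt_c)/\omega$. Let $x=X+O(\kappa)$ be an integer;
we need the values $X$, $x_1$ and $x_2':=x_2-1$. Then
$\hat x=\kappa+o(1)\to\infty$. Define
\[
\eps_k=\eps_k(x)=1_{k\in\{\beta_1,\dots,\beta_n\}}-1_{T\le k\le x},\qquad
G_x(w)=\prod_{k:\,\eps_k\ne0}\Big(1-\frac w{\hat k}\Big)^{\eps_k}.
\]
By Assumption \ref{A3} there is a constant $c>0$ such that
\begin{equation}\label{gap}
|\hat k|\ge c\hat x\quad\text{whenever }\eps_k\ne0 .
\end{equation}
If $\eps_k=-1$ then $0<\hat k\le\hat x$. If $\eps_k=1$ then $\hat k<0$ or
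$\hat k>\hat x$. In either case
\begin{equation}\label{sign}
\eps_k\Big(\frac1{\hat x}-\frac1{\hat k}\Big)\ge0 .
\end{equation}

Now put
\begin{equation}\label{Phi}
\Phi_1(w)=G_{x_1}(w)\prod_{k=T}^{T+r-1}(w-\hat k),\qquad
\Phi_2(z)=G_{x_2'}(z)\prod_{k=T}^{T+s-1}(z-\hat k).
\end{equation}
With $e_n=\prod_{\eps_k(X)\neq0}(nt_c-k)^{\eps_k(X)}$, formulas \eqref{F} and
\eqref{coord} give
\[
F_1(nt_c+\omega w)=e_n\,p_n(x_1,y_1)\,\Phi_1(w),\qquad
F_2(nt_c+\omega z)=-\omega\hat x_2\,e_n\,p_n(x_2,y_2)\,\Phi_2(z).
\]
Substituting in \eqref{Red}, we get
\begin{equation}\label{Ktilde}
\tilde K_n:=\hat x_2\,\frac{p_n(x_2,y_2)}{p_n(x_1,y_1)}\,\KR((x_1,y_1),(x_2,y_2))
=1_{x_1<x_2}\Sigma-\Sigma^-.
\end{equation}
Here $\Sigma$ is the sum of all residues of $[\Phi_1]_+/\Phi_2$, and $\Sigma^-$
is the sum of those strictly to the left of $\hat x_2$. As
$\hat x_2/\kappa\to1$ and $\KCA$ is locally bounded, it suffices for part (i) to
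show that $\tilde K_n=\KCA+o(1)$.

\subsection{Choice of Integration Contours}\label{sec:contours}

Let
\[
\mathcal D=\{\zeta:|(1-\zeta)e^\zeta|<1\}=\{\zeta:(\im\zeta)^2<h(\re\zeta)\},
\qquad h(a)=e^{-2a}-(1-a)^2,
\]
and let $\mathcal S=\partial\mathcal D$ be the Szeg\H{o} curve. The function $h$
is positive exactly on $(-\infty,0)\cup(0,a_*)$, where $a_*\in(1,2)$ solves
$e^{-a}=a-1$. So $\mathcal D$ consists of a bounded lobe containing $(0,1]$ and
an unbounded part containing $(-\infty,0)$.

Let $\gamma_n$ be the clockwise boundary of
$\hat x_1\mathcal D\cap\{\re w>3\}$, and let $\Gamma_n$ be the positively
oriented boundary of $\hat x_2'\mathcal D\cap\{\re z<-3\}$. Both cross the real
axis upwards at $\pm3$; see figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.32]
\draw[gray] (-9,0)--(15,0);
\foreach \s in {1,-1}{
\begin{scope}[yscale=\s]
\draw[thick] plot[smooth] coordinates {(3,2.43) (4,2.99) (6,3.76) (8,4.02)
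 (10,3.68) (11,3.17) (12,2.25) (12.5,1.4) (12.72,0.68) (12.78,0)};
\draw[thick] plot[smooth] coordinates {(-3,3.63) (-4,5.15) (-5,6.84)};
\draw[dotted] plot[smooth] coordinates {(-3,3.63) (-2,2.28) (-1,1.07) (0,0)
 (1,-0.93) (2,-1.74) (3,-2.43)};
\end{scope}}
\draw[thick] (3,-2.43)--(3,2.43); \draw[thick,->] (3,0)--(3,1.2);
\draw[thick] (-3,-3.63)--(-3,3.63); \draw[thick,->] (-3,0)--(-3,1.2);
\draw[thick] (0,0) circle (1); \draw[thick,->] (0,1)--(0.15,1);
\draw[thick] (0,0) circle (2); \draw[thick,->] (0,2)--(-0.15,2);
\fill (10,0) circle (0.15); \node at (10,-1) {$\hat x_1$};
\node at (8,5) {$\gamma_n$}; \node at (-5.6,4.8) {$\Gamma_n$};
\node at (0,3) {$\Cout$};
\end{tikzpicture}
\caption{The contours of Proposition \ref{prop:contours}. The inner circle is
$\Cin$.}
\label{fig}
\end{figure}

\begin{Prop}\label{prop:contours}
With $B_n=\frac1{2\pi i}\int_{\Cout}\frac{\Phi_1(z)}{\Phi_2(z)}\,dz$, we have
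\begin{equation}\label{exact}
\tilde K_n=-1_{x_1\ge x_2}B_n+\frac1{(2\pi i)^2}\int_{\Gamma_n+\Cout}dz
\int_{\gamma_n+\Cin}dw\,\frac{1}{w-z}\,\frac{\Phi_1(w)}{\Phi_2(z)}.
\end{equation}
\end{Prop}

\begin{proof}
Write $[\Phi_1]_+=\Phi_1-H$, where $H$ is the sum of the principal parts of
$\Phi_1$. Each pole of $\Phi_1$ is $o(1)$ or lies in $[c\hat x_1,\hat x_1]$, so
it is enclosed by $\gamma_n+\Cin$. Hence, for $z$ outside these two clockwise
contours,
\begin{equation}\label{H}
H(z)=\frac1{2\pi i}\int_{\gamma_n+\Cin}\frac{\Phi_1(w)}{w-z}\,dw .
\end{equation}
Each zero of $\Phi_2$ to the left of $\hat x_2$ is $o(1)$ or lies in
$(-\infty,-c\hat x_2']$. So $\Sigma^-$ is the sum of the residues of
$\Phi_1/\Phi_2-H/\Phi_2$ in the region $V$ bounded by $\Gamma_n+\Cout$.

By \eqref{F}, the poles of $\Phi_1/\Phi_2$ are the points $\hat k$ with
$T+r\le k<T+s$ or $x_2\le k\le x_1$. Those of the first kind are inside $\Cout$.
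Those of the second kind are outside $V$, and are absent if $x_1<x_2$. Moreover
$H/\Phi_2=O(z^{-2})$ at infinity, because $\Phi_2$ grows like $z^{y_2}$ and
$y_2\ge1$. Thus the residues of $H/\Phi_2$ add up to zero, and the residue
theorem applies to it in the unbounded region $V$. We obtain
\[
\Sigma^-=B_n-\frac1{2\pi i}\int_{\Gamma_n+\Cout}\frac{H(z)}{\Phi_2(z)}\,dz,
\qquad\text{and}\qquad \Sigma=B_n\ \text{ if }x_1<x_2 .
\]
Insert these and \eqref{H} in \eqref{Ktilde}.
\end{proof}

\subsection{Local and Global Estimates}\label{sec:estimates}

Let $\xi_x=(X-x)/\kappa$, so that $\xi_{x_1}=\xi+o(1)$ and
$\xi_{x_2'}=\tau+o(1)$. Let $m_j=\sum_{\eps_k\ne0}\eps_k\hat k^{-j}$.

\begin{Lem}\label{lem:local}
We have $G_x(w)=e^{w^3/3-\xi_xw}(1+o(1))$ locally uniformly in $w$. Moreover
$m_1=O(1)$, $m_2\to0$ and $m_3\to-1$.
\end{Lem}

\begin{proof}
By Assumptions \ref{A4} and \ref{A2} and the choice of $d_0$,
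\[
\frac{G_X'(w)}{G_X(w)}=\omega f_n'\Big(t_c+\frac{\omega w}n\Big)
=\omega f'\Big(t_c+\frac{\omega w}n\Big)+o(1)=w^2+o(1).
\]
Next, $G_x(w)=G_X(w)\prod_{k=X+1}^x(1-w/\hat k)^{-1}$. This product has
$O(\kappa)$ factors, for each of which $(\hat k-w)^{-1}=\kappa^{-1}(1+o(1))$.
Therefore $G_x'/G_x=w^2-\xi_x+o(1)$ locally uniformly. Integration from
$G_x(0)=1$ gives the first claim. The others follow from Cauchy's formula, since
$G_x'/G_x=-\sum_{j\ge1}m_jw^{j-1}$ near $0$.
\end{proof}

The next lemma is the main step. It turns this information on three moments into
a bound along the entire curve.

\begin{Lem}\label{lem:global}
For each $N>0$ there is a constant $C$ such that, for large $n$ and all
$w\in\hat x\mathcal S$, with $a=\re w$,
\[
|G_x(w)|\le Ce^{-N|a|}\ \text{ if }a\ge0,\qquad
|G_x(w)|^{-1}\le Ce^{-N|a|}\ \text{ if }a\le0 .
\]
\end{Lem}

\begin{proof}
By symmetry and continuity we may take $w$ on the upper half of the curve,
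parametrized by $a\in(-\infty,a_*\hat x)$. The equation of the curve is
\begin{equation}\label{curve}
|w|^2=\hat x^2\big(e^{-2a/\hat x}-1+2a/\hat x\big),
\end{equation}
whence $\frac d{da}|w|^2=4a-2|w|^2/\hat x$. For real $t\ne0$ we have
$|w-t|^2=|w|^2-2at+t^2$, and so
\[
\frac12\frac d{da}|w-t|^2=2a-t-\frac{|w|^2}{\hat x}
=-\frac{|w-t|^2}{t}-\Big(\frac1{\hat x}-\frac1t\Big)|w|^2 .
\]
Divide by $|w-t|^2$, put $t=\hat k$, and sum with the weights $\eps_k$. This
gives
\begin{equation}\label{key}
\frac d{da}\log|G_x(w)|=-m_1-\sum_{\eps_k\ne0}\eps_k
\Big(\frac1{\hat x}-\frac1{\hat k}\Big)\frac{|w|^2}{|w-\hat k|^2}.
\end{equation}
By \eqref{sign}, every term of the sum is nonnegative. By \eqref{gap},
\[
\frac{|w|}{|w-\hat k|}\ge\frac{|w|}{|\hat k|\,(1+|w|/(c\hat x))}
\ge\frac{\min(|a|,c\hat x)}{2|\hat k|}.
\]
Using Lemma \ref{lem:local}, we conclude that for large $n$
\[
\frac d{da}\log|G_x(w)|
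\le-m_1-\frac14\Big(\frac{m_2}{\hat x}-m_3\Big)\min(|a|,c\hat x)^2
\le C_1-\frac15\min(|a|,c\hat x)^2 .
\]
Choose $a_0>0$ with $C_1-a_0^2/5\le-N$. Once $c\hat x\ge a_0$, the derivative is
at most $C_1$ everywhere and at most $-N$ for $|a|\ge a_0$. Integrating in both
directions from $a=0$, where $G_x=1$, proves the two bounds.
\end{proof}

\subsection{Passage to the Limit}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm}(i)]
For $|w|,|z|\ge1$ the two products in \eqref{Phi} are $w^r(1+o(1))$ and
$z^s(1+o(1))$. So, by Lemma \ref{lem:local}, on bounded subsets of this range,
\begin{equation}\label{Philimit}
\Phi_1(w)=w^re^{w^3/3-\xi w}(1+o(1)),\qquad
\Phi_2(z)=z^se^{z^3/3-\tau z}(1+o(1)).
\end{equation}

We first bound the tails of the double integral in \eqref{exact}. On
$\hat x\mathcal S$, \eqref{curve} gives
$|w|^2\le2a^2e^{2|a|/\hat x}\le e^{4|a|}$. Hence Lemma \ref{lem:global}, with
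$N=3+2\max(|r|,|s|)$, yields
\[
|\Phi_1(w)|\le Ce^{-3|\re w|}\ \text{ on }\gamma_n,\qquad
|\Phi_2(z)|^{-1}\le Ce^{-3|\re z|}\ \text{ on }\Gamma_n ,
\]
the two vertical segments being covered by \eqref{Philimit}. Since $h'''<0$, the
function $h'$ has at most two zeros, so $\hat x\mathcal S$ consists of at most
six arcs on which both coordinates are monotone. Its part with $|a|\le t$ lies in
the disc of radius $e^{2t}$, and therefore has length at most $24e^{2t}$. Also,
$|w-z|\ge1$ on the contours. Summing over unit intervals of the real parts, we
see that the region where $|\re w|>R$ or $|\re z|>R$ contributes $O(e^{-R})$,
uniformly in $n$.

Now fix $R$. For $3\le|a|\le R$, the curved parts of $\gamma_n$ and $\Gamma_n$
are the graphs $a\pm i\hat x\sqrt{h(a/\hat x)}$. As $h$ is analytic and
$h(a)=a^2+O(a^3)$, they converge in $C^1$ to $a\pm i|a|$. Apply \eqref{Philimit},
and let $n\to\infty$ and then $R\to\infty$. The double integral in \eqref{exact}
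thus differs by $o(1)$ from the one in \eqref{CA}, with $\mathscr L_R$ and
$\mathscr L_L$ replaced by the upward boundaries of the regions
$\{\pm\re w>\max(3,|\im w|)\}$. By Cauchy's theorem this replacement changes
nothing, because $\re w^3\le-|w|^3/\sqrt2$ for $\pi/4\le|\arg w|\le\pi/3$.

Finally, \eqref{Philimit} gives
\[
B_n=\frac1{2\pi i}\int_{\Cout}z^{r-s}e^{(\tau-\xi)z}dz+o(1)
=1_{s>r}\frac{(\tau-\xi)^{s-r-1}}{(s-r-1)!}+o(1).
\]
By \eqref{coord}, $\kappa(\tau-\xi)=x_1-x_2+(s-r)/2$. For $s>r$, the indicators
$1_{x_1\ge x_2}$ and $1_{\tau\ge\xi}$ therefore differ only if
$-(s-r)/2\le x_1-x_2\le-1$. This forces $s-r\ge2$ and $\tau-\xi=O(1/\kappa)$, and
then $B_n=o(1)$. This proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(ii)]
For $q\in\R\times I$, let $q^{(n)}$ be the nearest site on the same line. Let
$K_n(q_1,q_2)$ be the first term of \eqref{main}, evaluated at
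$q_1^{(n)},q_2^{(n)}$. The factors $p_n$ cancel in determinants, and the cell of
each site has length $1/\kappa$. So, by Proposition \ref{prop:kernel}, the
expectation in \eqref{weak} equals
\[
\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{(\R\times I)^m}\prod_{j=1}^m\phi_n(q_j)\,
\det[K_n(q_i,q_j)]_{i,j=1}^m\,dq_1\cdots dq_m ,
\]
where $\phi_n(q)=\phi(q^{(n)})$. For displaced particles, the value of $\phi$ at
a site is replaced by its average over the cell. As $K_n$ is constant on cells,
the same formula then holds with $\phi_n=\phi$.

In both cases $\phi_n\to\phi$ almost everywhere, and the $\phi_n$ are supported
in a fixed compact set. On this set, by (i), $K_n$ is uniformly bounded and
converges to $\KCA$ except where $s=r+1$ and $\xi=\tau$. That exception affects
only a null set in each integral. Hadamard's inequality bounds the $m$th term by
$C^mm^{m/2}/m!$, and dominated convergence gives \eqref{weak}.
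\end{proof}

\section{Derivation of the Correlation Kernel}\label{sec:kernel}

We prove Proposition \ref{prop:kernel} by writing down the inverse Kasteleyn
matrix. This matrix was found by Petrov \cite{Pet}, and its form as an
interpolation sum corresponds to the kernel in \cite{DM1}. We only verify it.

Choose integers $x_-\le\beta_n$ and $x_+\ge\beta_1$ so that the trapezoid
\[
\{(x,y)\in\Z^2:\ 0\le y\le n,\ x_-+n-y\le x\le x_+\}
\]
contains the sites of interest. Place a black vertex at each of its points with
$y<n$, and a white vertex at each of its points with $y>0$ other than the
$(\beta_i,n)$. Join the white vertex $(x,y)$ to those of the black vertices
$(x,y)$, $(x,y-1)$, $(x+1,y-1)$ that exist, by a yellow, a red and a blue edge
respectively. Patterns correspond bijectively to perfect matchings: the yellow
edges mark the entries below the top row, and the vacant sites of row $y$ are
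matched in order with those of row $y-1$. The red edges are then the red
particles.

Give the red edges the sign $+$ and the others the sign $-$. The signed adjacency
matrix $\mathsf A$ acts on functions $g$ on the black vertices, extended by zero,
as
\begin{equation}\label{Kast}
(\mathsf Ag)(x,y)=g(x,y-1)-g(x+1,y-1)-g(x,y).
\end{equation}
Every bounded face of the graph is a hexagon with an even number of minus signs.
For such a signed planar graph with a perfect matching, the theorem of Kasteleyn
and Kenyon \cite[Theorem 2 and Corollary 3]{Ken} states that $\mathsf A$ is
invertible, and that a uniform perfect matching contains given edges
$\mathrm w_1\mathrm b_1,\dots,\mathrm w_m\mathrm b_m$ with probability
$\prod_j\mathsf A(\mathrm w_j,\mathrm b_j)\,
\det[\mathsf A^{-1}(\mathrm b_i,\mathrm w_j)]_{i,j=1}^m$.
Hence $\mathsf A^{-1}((x_2,y_2-1),(x_1,y_1))$ is a kernel for the red particles.

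\begin{proof}[Proof of Proposition \ref{prop:kernel}]
Let $\nabla p(z)=p(z)-p(z-1)$, and define polynomials of degree less than $n$ by
\[
b_{x,y}(z)=\frac1{(n-y-1)!}\prod_{k=x+y-n+1}^{x-1}(z-k)\quad(0\le y<n),
\qquad b_{x,y}=0\quad(y\ge n).
\]
They satisfy $b_{x,y-1}-b_{x+1,y-1}=\nabla b_{x,y-1}=b_{x,y}$ and
$b_{x+1,y-1}(x)=1_{y=n}$. For a site $(t,m)$, put
\[
g_{t,m}(x,y)=1_{x\le t}\,(\nabla^{n-m}b_{x,y})(t)=1_{x\le t}\,b_{x,y+n-m}(t).
\]
With $g=g_{t,m}$, the right side of \eqref{Kast} vanishes for $x\ne t$, and for
$x=t$ it equals $b_{t+1,y-1+n-m}(t)=1_{y=m}$. So it is the indicator of $(t,m)$.

Fix a white vertex $(x_1,y_1)$ and let $\Lambda p=(\nabla^{n-y_1}p)(x_1)$. With
$\ell_i(w)=P(w)/((w-\beta_i)P'(\beta_i))$, Lagrange interpolation gives
$\Lambda b_{x,y}=\sum_i(\Lambda\ell_i)\,b_{x,y}(\beta_i)$. Consider
\begin{equation}\label{g}
g(x,y):=g_{x_1,y_1}(x,y)-\sum_i(\Lambda\ell_i)\,g_{\beta_i,n}(x,y)
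=\sum_i\big(1_{x\le x_1}-1_{x\le\beta_i}\big)(\Lambda\ell_i)\,b_{x,y}(\beta_i).
\end{equation}
The points $(\beta_i,n)$ are not white vertices. So, on the white vertices, the
right side of \eqref{Kast} is the indicator of $(x_1,y_1)$.

We must check that $g$ vanishes at the points occurring in \eqref{Kast} which are
not black vertices. These have $y=n$, or $x=x_++1$, or $x=x_-+n-y-1$. The first
two cases are clear. In the third, $b_{x,y}$ vanishes at the integers in
$[x_-,x-1]$, while $\Lambda b_{x,y}$ and the $b_{x,y}(\beta_i)$ involve only its
values at integers in $[x_-,x_1]$ and $[x_-,\beta_i]$ respectively. The
indicators in $g_{x_1,y_1}$ and $g_{\beta_i,n}$ may therefore be dropped, and
$g(x,y)=0$ by the interpolation formula. Thus
$g=\mathsf A^{-1}(\,\cdot\,,(x_1,y_1))$.

It remains to identify $g(x_2,y_2-1)$. Integrating over a large circle, we have
\[
\Lambda\ell_i=\frac{(n-y_1)!}{2\pi i}\oint
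\frac{\ell_i(w)\,dw}{\prod_{k=x_1+y_1-n}^{x_1}(w-k)}
=(n-y_1)!\,\frac{[F_1]_+(\beta_i)}{P'(\beta_i)}.
\]
Also, $(n-y_2)!\,b_{x_2,y_2-1}(\beta_i)/P'(\beta_i)$ is the residue of $1/F_2$ at
$\beta_i$. By \eqref{g}, $g(x_2,y_2-1)$ is therefore $(n-y_1)!/(n-y_2)!$ times
the right side of \eqref{Red}. This prefactor cancels in all determinants.
\end{proof}

\end{document}
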